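\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}

\title{The resolution limit of dielectric superlenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately ordinary dielectrics can do the work of a magnifying superlens made of complementary media. We consider Maxwell's equations at a fixed frequency and passive non-magnetic lenses whose permittivity has real part between $1$ and $\nu^2$. We construct an isotropic lens of this kind which magnifies an arbitrary inhomogeneous object, to a size larger than the lens itself, with error $e^{-c\nu^{3/2}}$. We prove that no such lens, isotropic or not, does better than $e^{-C\nu^{3/2}}$, and that spherically symmetric lenses cannot do better than $e^{-C\nu}$. Thus the best lenses magnify details of size $\nu^{-3/2}$, far below the shortest wavelength $\sim\nu^{-1}$ in their materials. The construction rests on the failure of unique continuation: each of about $\nu^3$ resonators carries a compactly supported mode, and a small perturbation of one resonator forces one prescribed field to be a solution.
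\end{abstract}

\section{Introduction}

Superlenses originate in the work of Veselago \cite{Ve}, Nicorovici, McPhedran and Milton \cite{NMM}, and Pendry \cite{Pe}; a spherical magnifying version was proposed in \cite{RP}. Nguyen proved in \cite{Ng1} that a shell of negative index material, with an additional inner layer, magnifies an arbitrary inhomogeneous object in the limit of vanishing loss. Maxwell's equations were treated in \cite{Ng2}, and lenses made of hyperbolic metamaterials in \cite{BN}. In all these devices the coefficients change sign.

\medskip
Much less is known about what positive materials can achieve. The classical answer is that of solid immersion microscopy \cite{MK}: a material of index $\nu$ improves the resolution by a factor of order $\nu$. Super-resolution by resonances of high contrast media was analyzed in \cite{AZ,ALZ}. Negative effective coefficients were derived in \cite{LS} from dielectric resonators and thin wires, in a limit of infinite contrast. Bounds in terms of the material loss were obtained in \cite{Mi} and, for near field imaging, in \cite{CW}. These works leave open how good a superlens can be when its index is bounded by $\nu$ and no lower bound is imposed on the loss or on the size of its details.

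\medskip
We answer this question up to the constant in the exponent. There are two difficulties. First, the lens has to amplify evanescent waves which oscillate much faster than any wave propagating in its materials, so it must contain many resonances whose couplings are controlled one by one. Second, any structure able to do so also scatters the remaining waves in a way we cannot compute.

\medskip
We now describe the setting. Let $B_r$ be the ball of $\mR^3$ with center $0$ and radius $r$. Fix a wave number $k>0$, a magnification $m>1$, and radii
\begin{equation}\label{radii}
0<r_0<r_1<mr_0<r_2<r_3 .
\end{equation}
The object occupies $B_{r_0}$, the lens occupies $B_{r_1}\setminus B_{r_0}$, and sources and observers lie in $\Sigma=B_{r_3}\setminus B_{r_2}$. The inequality $r_1<mr_0$ says that the image is larger than the device. The basic lens of \cite{Ng1} corresponds to $r_1=m^{3/4}r_0$ and $r_2=m^{5/4}r_0$; here any radii satisfying \eqref{radii} are allowed.

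All media have permeability $1$. A \emph{dielectric lens of index at most $\nu$} is a measurable permittivity $\eps_L=\eps'+i\eps''$ on $B_{r_1}\setminus B_{r_0}$, where $\eps',\eps''$ are real symmetric matrices with
\begin{equation}\label{class}
I\le\eps'\le\nu^2I,\qquad 0\le\eps''\le\nu^2I .
\end{equation}
An \emph{object} is a bounded measurable matrix function $\eps_O$ on $B_{r_0}$. Set
\[
\eps=\begin{cases}\eps_O&\text{in }B_{r_0},\\ \eps_L&\text{in }B_{r_1}\setminus B_{r_0},\\ 1&\text{otherwise,}\end{cases}
\qquad
\hat\eps(x)=\begin{cases}m^{-2}\eps_O(x/m)&\text{in }B_{mr_0},\\ 1&\text{otherwise.}\end{cases}
\]
Thus $\hat\eps$ is the magnified object standing alone in vacuum. Given $f\in L^2(\Sigma)$, let $E$ and $\hat E$ be outgoing solutions of
\begin{align}
\curl\curl E-k^2\eps E&=f\quad\text{in }\mR^3,\label{eqE}\\
\curl\curl\hat E-k^2\hat\eps\hat E&=f\quad\text{in }\mR^3.\label{eqhat}
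\end{align}
As in \cite{Ng1}, we assume that the magnified problem is well posed:
\begin{equation}\label{WP}
\text{\eqref{eqhat} has a unique outgoing solution for every }f\in L^2(B_{r_3}).
\end{equation}
This holds, for example, if $\eps_O$ is real, symmetric, uniformly elliptic and piecewise smooth. The \emph{error} of the lens is
\[
\cE(\eps_L,\eps_O)=\sup\big\{\|E-\hat E\|_{L^2(\Sigma)}:\ \|f\|_{L^2(\Sigma)}\le1,\ E\text{ is an outgoing solution of \eqref{eqE}}\big\},
\]
with the convention $\cE=+\infty$ if \eqref{eqE} has no outgoing solution for some $f$.

\medskip
Our main results are the following. The constants depend on $k$, $m$ and the radii.

\begin{theorem}\label{thm1}
There is $c>0$ such that, for every large $\nu$, there is an isotropic dielectric lens $\eps_L^\nu$ of index at most $\nu$ with the following property. For every object satisfying \eqref{WP} and all $\nu\ge\nu_0(\eps_O)$, problem \eqref{eqE} has a unique outgoing solution and
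\[
\cE(\eps_L^\nu,\eps_O)\le e^{-c\nu^{3/2}} .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $\eps_O=2m^2$, so that the image is a homogeneous ball. There is $C>0$ such that, for every large $\nu$ and every dielectric lens of index at most $\nu$,
\[
\cE(\eps_L,\eps_O)\ge e^{-C\nu^{3/2}} .
\]
If $\eps_L$ is a scalar function of $|x|$, then $\cE(\eps_L,\eps_O)\ge e^{-C\nu}$.
\end{theorem}

The lens of Theorem~\ref{thm1} does not depend on the object. It consists of two weakly absorbing homogeneous layers, between which lie about $\nu^3$ small porous tori. Up to a small absorption, the tori are made of vacuum and of one material of permittivity $\nu^2$.

A multipole of degree $n$ of the image contributes roughly $(mr_0/r_2)^{2n}$ to the observations. The theorems therefore say that the best dielectric lenses magnify multipoles up to a degree of order $\nu^{3/2}$, whereas concentric layers cannot pass the solid immersion order $\nu$. The exponent compares a volume with a surface: a lens can hold about $\nu^3$ resonances, and there are about $N^2$ multipoles of degree at most $N$. The main point of the paper, Theorem~\ref{thm3} below, is that a fixed fraction of these resonances can be programmed independently. To our knowledge, these results are new. They concern a single frequency, and the proof gives no lower bound on the size of the pores or on the absorption that the tori can tolerate.

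\medskip
The proof of Theorem~\ref{thm1} uses several earlier ideas. Counterexamples to unique continuation which switch between waves oscillating in two directions are due to Pli\'s \cite{Pl} and Miller \cite{KM}. Filonov \cite{Fi} obtained compactly supported eigenfunctions, and Demchenko \cite{De} did so for Maxwell's equations with variable permittivity and permeability. We need the permeability to be $1$, so we give a construction. Turning a trapped mode into a narrow resonance by a small perturbation is familiar in photonics \cite{Hs}. We choose the perturbation by the duality proof of Runge's theorem \cite{La}. Finally, as in the removal of localized singularities in \cite{Ng1}, we never estimate the field in the resonant region; the energy absorbed by the two layers is enough.

\medskip
Section~\ref{s2} contains the construction of the lens and the proof of Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~\ref{s3}.

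\section{Proof of Theorem~\ref{thm1}}\label{s2}

After a dilation we may assume that $k=1$. We write $L_\eps=\curl\curl-\eps$ and $L=L_1$. The dot product is bilinear, and $c,C$ denote positive constants which may change from line to line. In Sections~\ref{s21}--\ref{s23} all fields are real.

\subsection{A mode with compact support}\label{s21}

\begin{lemma}\label{lem1}
There are an open set $S\Subset B_4$, a symmetric, bounded, uniformly elliptic matrix function $a$ on $S$, and a nonzero field $e\in H(\curl;\mR^3)$ vanishing outside $S$, such that $\curl\curl e=ae$ in $\mR^3$. The set $S$ is a toroidal shell. It is divided by smooth tori, which accumulate only at $\partial S$, into layers on each of which $a$ and $e$ are smooth up to the boundary.
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Let $(R,\varphi,z)$ be cylindrical coordinates. Near the circle $(R-2)^2+z^2=1$, the Cauchy--Kovalevskaya theorem gives a solution $t(R,z)$ of
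\[
\partial_R(R^{-1}\partial_Rt)+\partial_z(R^{-1}\partial_zt)=0
\]
which vanishes on the circle and has a constant nonzero normal derivative there. It is even in $z$. The equation says that $\nabla t\times\nabla\varphi$ is curl free, so $\nabla t\times\nabla\varphi=\nabla\zeta$ for a multivalued function $\zeta$. We normalize so that $\zeta$ is defined modulo $2\pi$ and is odd in $z$. For small $t_0$, the triple $(t,\varphi,\zeta)$ is an orthogonal coordinate system on the closure of $S=\{|t|<t_0\}$. With $\alpha=|\nabla t|^2$ and $\beta=|\nabla\varphi|^2$,
\[
\nabla\varphi\times\nabla\zeta=\beta\nabla t,\qquad \nabla\zeta\times\nabla t=\alpha\nabla\varphi,\qquad\nabla t\times\nabla\varphi=\nabla\zeta .
\]
The function $\alpha(t,\zeta)$ is even in $\zeta$.

Let $J$ be the matrix with columns $\nabla t,\nabla\varphi,\nabla\zeta$, and let $\curl_0$ be the flat curl in the variables $(t,\varphi,\zeta)$. If $e=J\bE$, then
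\[
\curl e=J\bH,\quad \bH=\operatorname{diag}(\beta,\alpha,1)\curl_0\bE,\qquad
\curl\curl e=\alpha\beta J^{-T}\bD,\quad \bD=\curl_0\bH .
\]
It suffices to achieve $\bD=A\bE$ with $A$ symmetric, bounded and uniformly elliptic, and to set $a=\alpha\beta J^{-T}AJ^{-1}$.

\medskip
\emph{Step 2: two types of waves.} Let $p\ge2$ be an integer. Given functions $u(t)$ and $h(t)$, a wave of the first type is
\begin{equation}\label{w1}
\begin{gathered}
\bE=\big(p^{-1}(h-u')\cos p\varphi,\ u\sin p\varphi,\ 0\big),\qquad \bH=(0,\,0,\,h\sin p\varphi),\\
\bD=\big(ph\cos p\varphi,\ -h'\sin p\varphi,\ 0\big).
\end{gathered}
\end{equation}
For the choice $h=-u'/(p^2-1)$, the first components of $\bE$ and $\bD$ coincide.

Next let $u$ have compact support in $(0,t_0)$, let $\vartheta(t)$ equal $1$ on and to the right of this support, and put $v(t,\zeta)=p^{-2}\int_t^{t_0}u'(t')\alpha(t',\zeta)^{-1}dt'$. A wave of the second type is
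\begin{equation}\label{w2}
\begin{gathered}
\bE=\Big(-\frac{u'}p\cos p\zeta+\vartheta'\!\int_0^\zeta v(t,\zeta')\sin p\zeta'\,d\zeta',\ \ 0,\ \ (u+\vartheta v)\sin p\zeta\Big),\\
\bH=\Big(0,\ \frac{u'}{p^2}\sin p\zeta,\ 0\Big),\qquad
\bD=\Big(-\frac{u'}p\cos p\zeta,\ 0,\ \frac{u''}{p^2}\sin p\zeta\Big).
\end{gathered}
\end{equation}
The integral is periodic in $\zeta$ because $v$ is even in $\zeta$. The formulas for $\bH$ and $\bD$ follow by differentiation.

\medskip
\emph{Step 3: the region $t_0/2\le t<t_0$.} Put $s=t_0-t$ and $\sigma=\log_2(t_0/2s)\ge0$. Let $\psi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,0.6]$, and positive exactly on $(-0.7,0.7)$. For a large integer $M$ and $j\ge0$, set
\[
p_j=2^jM,\qquad u_j=s^M\psi(\sigma-j).
\]
For even $j$ take the wave \eqref{w1} with $p=p_j$, $u=u_j$ and $h=-u_j'/(p_j^2-1)$. For odd $j$ take the wave \eqref{w2} with $p=p_j$, $u=u_j$ and $\vartheta=\vartheta_0(\sigma-j)$, where $\vartheta_0$ is smooth, vanishes on $(-\infty,-0.9]$ and equals $1$ on $[-0.8,\infty)$. Let $\bE$ be the sum of these waves.

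The $j$th wave is supported in $|\sigma-j|\le0.9$, where $p_js/M$ lies between two positive constants. With constants independent of $j$ and $M$, we have there
\begin{equation}\label{uj}
\partial_t^iu_j=(-M/s)^is^M\big(\psi(\sigma-j)+O(1/M)\big)\quad(i\le2),\qquad |v|+|\vartheta'v|\le Cs^M/M^2 .
\end{equation}
Fix $\sigma_0\in(0.6,0.7)$ such that $\theta=\psi(\sigma_0)$ is small, and then take $M$ large. There are two kinds of layers.

In a layer $|\sigma-j|\le1-\sigma_0$ we have $u_j=s^M$. The $j$th wave alone satisfies $\bE\cdot\bD\ge cs^{2M}$ and $|\bE|+|\bD|\le Cs^M$, since the sine and the cosine do not vanish together. By \eqref{uj}, the other waves are $O((\theta+1/M)s^M)$. So the sum satisfies the same inequalities, and we can take
\[
A=I-\frac{\bE\otimes\bE}{|\bE|^2}+\frac{\bD\otimes\bD}{\bE\cdot\bD}.
\]

In a layer $j+1-\sigma_0\le\sigma\le j+\sigma_0$ only the waves $j$ and $j+1$ are present, one of each type. Both values of $\psi$ are at least $\theta$, and $\vartheta=1$. The first components of $\bE$ and $\bD$ are equal. The second and third components of $\bD$ are those of $\bE$ multiplied, respectively, by
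\[
\frac{u''}{(p^2-1)u}\quad\text{and}\quad\frac{u''}{p^2(u+v)},
\]
each computed for the wave of the corresponding type. By \eqref{uj}, these factors lie between positive constants, so we can take $A$ diagonal.

\medskip
\emph{Step 4: the remaining regions.} For $-t_0<t\le-t_0/2$ repeat Step 3 with $s=t_0+t$, with $-u_j$ in place of $u_j$, and with $-t_0$ as the upper limit in the definition of $v$. Near $t=\pm t_0/2$ only the wave $j=0$ is present. At these two points it has $u=\pm u_*$ and $h=h_*$, with $u_*,h_*>0$. For $|t|\le t_0/2$ use \eqref{w1} with $p=M$ and
\[
h=h_*+K(t_0^2/4-t^2),\qquad u=\gamma\int_0^th,\qquad \gamma=u_*\Big/\int_0^{t_0/2}h ,
\]
where $K>0$ is so large that $\gamma<1$. Then $\bD=A\bE$ with $A=\operatorname{diag}\big(M^2/(1-\gamma),\,2Kt/u,\,1\big)$, which is smooth and positive.

The tangential components of $\bE$ and $\bH$ are continuous across $t=\pm t_0/2$, and $\bE,\bH,\bD$ tend to $0$ at $\partial S$. Hence the extension of $e=J\bE$ by zero solves the equation in $\mR^3$.
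\end{proof}

\subsection{Resonators}\label{s22}

Let $\Omega$ be a smooth bounded domain, and let $\eps$ be real, symmetric, bounded and uniformly elliptic. By a \emph{solution} we mean a field $E\in H(\curl;\Omega)$ with $L_\eps E=0$ in $\Omega$. Elements of $H_0(\curl;\Omega)$ are extended by zero, and $\cZ$ denotes the space of those which satisfy $L_\eps Z=0$ in all of $\mR^3$.

By Weber's compactness theorem \cite{We}, $L_\eps:H_0(\curl;\Omega)\to H_0(\curl;\Omega)'$ is a Fredholm operator. So $L_\eps:H(\curl;\Omega)\to H_0(\curl;\Omega)'$ has closed range of finite codimension and a kernel of infinite dimension. The kernel of its adjoint is $\cZ$. The closed range theorem gives:
\begin{itemize}
\item[(a)] $\dim\cZ<\infty$. If $p\in L^2(\Omega)$ is orthogonal to $\cZ$, then $L_\eps E=p$ has a solution $E\in H(\curl;\Omega)$ depending linearly and boundedly on $p$.
\item[(b)] If $g\in L^2(\Omega)$ is orthogonal to all solutions, then $g=L_\eps Z$ in $\mR^3$ for some $Z\in H_0(\curl;\Omega)$.
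\item[(c)] If $Z\in H_0(\curl;\Omega)$ and $L_\eps Z=g\in L^2(\Omega)$ in $\mR^3$, then $\operatorname{dist}(Z,\cZ)\le C\|g\|_{L^2}$.
\end{itemize}
For vectors $v\ne0$ and $w$, the symmetric matrix
\[
\mathsf S(v,w)=|v|^{-2}(v\otimes w+w\otimes v)-|v|^{-4}(v\cdot w)\,v\otimes v
\]
maps $v$ to $w$.

\begin{lemma}\label{lem2}
For large $\nu$ there are a ball $b$ of radius at most $C/\nu$, a toroidal shell $S\Subset b$, a ball $O\Subset S$, a real symmetric permittivity $\eps$, and a field $e$ such that:
\begin{itemize}
\item[(i)] $\eps=1$ outside $S$, and on $S$ the eigenvalues of $\eps$ lie in a compact subset of $(4,\nu^2/4)$;
\item[(ii)] $L_\eps e=0$ in $\mR^3$, $e=0$ outside $S$, and $e$ is smooth and nowhere zero on $\bar O$;
\item[(iii)] if $L_\eps Z=0$ in $S$ and $Z=0$ in $O$, then $Z=0$ in $S$;
\item[(iv)] every $Z\in H_0(\curl;b)$ with $L_\eps Z=0$ in $\mR^3$ is a multiple of $e$.
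\end{itemize}
\end{lemma}

We call such a structure a \emph{resonator}.

\begin{proof}
Take $e(\lambda x)$ and $\lambda^2a(\lambda x)$ from Lemma~\ref{lem1}, with $\lambda$ a small fixed multiple of $\nu$, and choose $O$ inside one layer. This gives (i) and (ii). Unique continuation from open sets holds for Maxwell's equations with Lipschitz, symmetric, uniformly elliptic coefficients \cite{NW}. It propagates across a smooth interface: extend the coefficient smoothly to the side where the solution is known to vanish (cf.\ \cite{BCT}). This proves (iii).

Consider all pairs $(\eps,e)$ which satisfy (i) and (ii) and differ from this one by smooth functions with compact support in $O$. They all satisfy (iii). Choose one for which $\dim\cZ$, computed in $\Omega=b$, is minimal. We show that it satisfies (iv).

Let $\psi\in C_c^\infty(O)$, and let $q\in C_c^\infty(O)$ be symmetric with $qe=L_\eps\psi$. Put $q_\tau=q+\mathsf S(e+\tau\psi,-\tau q\psi)$. For small $\tau$, the pair $(\eps+\tau q_\tau,\,e+\tau\psi)$ is admissible. Let $\cZ_\tau$ be its space of compactly supported solutions. By (c), unit vectors of $\cZ_\tau$ are within $C|\tau|$ of $\cZ$. Since $\dim\cZ_\tau\ge\dim\cZ$, every $Z\in\cZ$ is a limit of fields $Z_\tau\in\cZ_\tau$. Testing the equation of $Z_\tau$ with $Z$ gives $\int q_\tau Z_\tau\cdot Z=0$. Hence
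\begin{equation}\label{qZ}
\int qZ\cdot Z=0\qquad\text{for all }Z\in\cZ .
\end{equation}

First take $\psi=0$ and $q=\beta(|e|^2I-e\otimes e)$ with $\beta\in C_c^\infty(O)$ arbitrary. Then \eqref{qZ} shows that $Z=\phi e$ in $O$ for a scalar function $\phi$, which is smooth by interior regularity. Next take any $\psi$ and $q=\mathsf S(e,L_\eps\psi)$. Then \eqref{qZ} reads $\int\phi^2e\cdot L_\eps\psi=0$, so $L_\eps(\phi^2e)=0$ in $O$. Therefore
\[
0=L_\eps(\phi^2e)-2\phi L_\eps(\phi e)+\phi^2L_\eps e=2\nabla\phi\times(\nabla\phi\times e),
\]
and $\nabla\phi$ is parallel to $e$. Moreover, $\dive(\eps e)=\dive(\phi\eps e)=0$ gives $\nabla\phi\cdot\eps e=0$. Thus $\phi$ is constant. By (iii), $Z-\phi e$ vanishes in $S$. It is then a compactly supported solution of the vacuum equation, hence zero.
\end{proof}

\subsection{Prescribing $c\nu^3$ solutions}\label{s23}

Set $\rho_j=r_0e^{j\kappa}$, where $\kappa>0$ is fixed so that $\rho_6\le r_1$ and $m\rho_3\le r_2$. Define
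\[
\Omega=\{\rho_1<|x|<\rho_6\},\qquad\Omega_0=\{\rho_3<|x|<\rho_4\},\qquad U=\Omega\setminus\bar\Omega_0 .
\]
Let $\cC$ be the space of fields $X\in H(\curl;U)$ with $LX=0$ in $U$, equipped with the norm of $L^2(U)$. Put
\[
\omega_r(E,X)=\int_{\partial B_r}(E\times\curl X-X\times\curl E)\cdot\frac x{|x|},\qquad\omega=\omega_{\rho_5}-\omega_{\rho_2}.
\]
For symmetric $\eps$, Green's formula reads
\begin{equation}\label{green}
\int_{B_{r'}\setminus B_r}(L_\eps E\cdot X-E\cdot L_\eps X)=\omega_{r'}(E,X)-\omega_r(E,X).
\end{equation}
The form $\omega$ is continuous on $\cC$ by interior estimates. It is nondegenerate, because Cauchy data on a sphere which are finite sums of vector spherical harmonics are attained by vacuum solutions, and Cauchy data determine a vacuum solution.

By \eqref{green}, $\omega$ vanishes on any two solutions of one medium. The next theorem shows that, up to an arbitrarily small error, this is the only constraint on $c\nu^3$ solutions.

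\begin{theorem}\label{thm3}
There is $c_0>0$ such that the following holds for large $\nu$. Let $d\le c_0\nu^3$ and $\eta>0$, and let $W_1,\dots,W_d\in\cC$ be linearly independent with $\omega(W_i,W_j)=0$ for all $i,j$. Then there are an open set $S_*\Subset\Omega_0$, a real symmetric $\eps_*$ with $4\le\eps_*\le\nu^2/4$ in $S_*$ and $\eps_*=1$ elsewhere, and solutions $E_i$ of $L_{\eps_*}E_i=0$ in $\Omega$ such that
\[
\|E_i-W_i\|_{L^2(U)}\le\eta\qquad(1\le i\le d).
\]
\end{theorem}

\begin{proof}
Place $d$ copies of the resonator in $\Omega_0$, in balls whose closures are disjoint and contained in $\Omega_0$. This determines $c_0$. We prove by induction on $j$ that, for every $\eta>0$, the fields $W_1,\dots,W_j$ can be approximated within $\eta$ by solutions after modifying only the first $j$ resonators, with (i) preserved.

Let $\eps$ and $E_1,\dots,E_{j-1}$ be given by the induction hypothesis with accuracy $\eta$. Let $b,S,O,e$ refer to the $j$th resonator.

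\medskip
\emph{Step 1: the space $\mathcal X=\{E\in H(\curl;\Omega):L_\eps E\in C_c^\infty(O)\}$, restricted to $U$, is dense in $\cC$.} By analyticity, an element of $\cZ$ vanishes outside the balls. By (iv) it is then a multiple of $e$ in $b$. So a source supported in $O$ is orthogonal to $\cZ$ as soon as it is orthogonal to $e$.

Let $g\in L^2(U)$ be orthogonal to $\mathcal X$. By (b), $g=L_\eps Z$ in $\mR^3$ with $Z\in H_0(\curl;\Omega)$. If $p\in C_c^\infty(O)$ is orthogonal to $e$, then $p=L_\eps E$ for some $E\in\mathcal X$ by (a), and $\int Z\cdot p=\int g\cdot E=0$. Hence, after subtracting a multiple of $e$ from $Z$, we have $Z=0$ in $O$. By (iii), $Z=0$ in $S$. Now $Z$ solves the vacuum equation in the connected set obtained from $\Omega_0$ by removing the other balls, so it vanishes there. Consequently $Z1_U\in H_0(\curl;U)$ and $L(Z1_U)=g$ in $\mR^3$. Thus $g$ is orthogonal to $\cC$.

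\medskip
\emph{Step 2: choice of a source.} Fix $W_l^*\in\cC$, $l<j$, with $\omega(W_i,W_l^*)=\delta_{il}$. We have $\omega(E_i,W_j)=O(\eta)$ and $\omega(E_i,W_l^*)=\delta_{il}+O(\eta)$. Adding to $W_j$ a combination of the $W_l^*$ of size $O(\eta)$, we obtain an element of
\[
\cC'=\{W\in\cC:\ \omega(E_i,W)=0\text{ for }1\le i<j\}.
\]
The restrictions of solutions to $U$ form a space of infinite dimension, since solutions vanishing on $U$ belong to $\cZ$. So there is a solution $E_0$ whose restriction is not in the span of $E_1,\dots,E_{j-1}$. By nondegeneracy, $\omega(E_0,\cdot)$ does not vanish on $\cC'$. Since $\cC'$ is closed and of finite codimension, Step 1 gives $E\in\mathcal X$ with
\[
E|_U\in\cC',\qquad\omega(E_0,E)\ne0,\qquad\|E-W_j\|_{L^2(U)}\le C\eta .
\]
Here $C$ depends only on the $W_i$. By \eqref{green}, the source $p=L_\eps E$ satisfies
\begin{equation}\label{p}
\int p\cdot e=0,\qquad\int p\cdot E_i=0\quad(1\le i<j),\qquad\int p\cdot E_0\ne0 .
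\end{equation}

\emph{Step 3: perturbation of the resonator.} Let $q=\mathsf S(e,p)$, and fix $\beta\in C_c^\infty(O)$ with $\int\beta|e|^2=1$. For real $\tau$ and $\sigma$, set
\[
Q=q+\tau\sigma\beta I,\qquad\eps_\tau=\eps+\tau Q .
\]
By (a), there is a bounded operator $\mathcal R:L^2(O)\to H(\curl;\Omega)$ with $L_\eps\mathcal Rg=g-(\int g\cdot e)\beta e$. For $\sigma$ bounded and $\tau$ small, define for $X\in H(\curl;\Omega)$
\[
X^\tau=(I-\tau\mathcal RQ)^{-1}X,\qquad\ell_\tau(X)=\int QX^\tau\cdot e .
\]
Then $X^\tau\to X$ and $\ell_\tau(X)\to\int p\cdot X$ as $\tau\to0$, and
\begin{equation}\label{Lt}
L_{\eps_\tau}X^\tau=L_\eps X-\tau\ell_\tau(X)\beta e,\qquad L_{\eps_\tau}(e/\tau)=-p-\tau\sigma\beta e .
\end{equation}
By the implicit function theorem, the equation $\sigma+\ell_\tau(E)=0$ has a solution $\sigma(\tau)$ tending to $-\int p\cdot E$. With this choice, \eqref{Lt} shows that
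\[
E^\tau+\frac e\tau\qquad\text{and}\qquad E_i^\tau-\frac{\ell_\tau(E_i)}{\ell_\tau(E_0)}E_0^\tau\quad(1\le i<j)
\]
are solutions for $\eps_\tau$. Since $e=0$ in $U$, it follows from \eqref{p} that they converge in $L^2(U)$ to $E$ and to $E_i$. For small $\tau\ne0$, property (i) is preserved. As $\eta$ was arbitrary, the induction is complete.
\end{proof}

\subsection{Construction of the lens}\label{s24}

We first recall some facts on the vacuum problem \cite[Chapters 2 and 6]{CK}. The outgoing solution of $LE=g$ is
\[
\cG g=(I+\nabla\dive)\,\Phi*g,\qquad\Phi(x)=e^{i|x|}/4\pi|x| .
\]
The operator $\cG$ is bounded on $L^2$ of every ball, it is symmetric for the bilinear pairing, and $\im\int\cG g\cdot\bar g\ge0$.

Let $Y_n^l$ be real orthonormal spherical harmonics, $\hat x=x/|x|$, and $V_n^l=\hat x\times\nabla_{\mathbb S^2}Y_n^l/\sqrt{n(n+1)}$. A field has \emph{degree $n$} if it is a combination of $Y_n^l\hat x$, $\nabla_{\mathbb S^2}Y_n^l$ and $V_n^l$, $|l|\le n$, with radial coefficients. The decomposition by degree is orthogonal and commutes with $\cG$. In degree $0$, $\cG g=-g$. For $|x|>|y|$ the kernel of $\cG$ is
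\[
i\sum_{n\ge1}\sum_{|l|\le n}\Big[(h_nV_n^l)(x)\otimes(j_nV_n^l)(y)+\curl(h_nV_n^l)(x)\otimes\curl(j_nV_n^l)(y)\Big],
\]
where the spherical Bessel and Hankel functions satisfy, locally uniformly as $n\to\infty$,
\begin{equation}\label{bessel}
j_n(r)=\frac{r^n(1+O(1/n))}{(2n+1)!!},\qquad h_n(r)=\frac{(2n-1)!!\,(1+O(1/n))}{i\,r^{n+1}} .
\end{equation}
Let $g\in L^2(B_{r_3})$ have degree $n\ge1$, and let $r,r'\in[r_0,r_3]$. If $g=0$ outside $B_r$, then $\cG g$ coincides outside $B_r$ with a vacuum solution $X$ in $\mR^3\setminus\{0\}$, and \eqref{bessel} gives
\begin{equation}\label{V1}
\|X\|_{H^1(B_{r_3}\setminus B_{r'})}\le Cn^C(r/r')^n\|g\|_{L^2}.
\end{equation}
This also holds for $r'<r$. If $g=0$ in $B_r$ and $r'\le r$, then
\begin{equation}\label{V2}
\|\cG g\|_{H^1(B_{r'})}\le Cn^C(r'/r)^n\|g\|_{L^2}.
\end{equation}

Define the mutually inverse dilations $E^\sharp(x)=m^{-1/2}E(x/m)$ and $X^\flat(x)=m^{1/2}X(mx)$. They satisfy
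\begin{equation}\label{dil}
\omega_r(E,X^\flat)=\omega_{mr}(E^\sharp,X).
\end{equation}
Let $N$ be the largest integer with $4N(N+2)\le c_0\nu^3$, so that $N\ge c\nu^{3/2}$. Let $\cW$ be the space of real vacuum solutions in $\mR^3\setminus\{0\}$ containing only degrees at most $N$. Its dimension is $d=4N(N+2)$.

To $X\in\cW$ we associate $W_X\in\cC$ as follows. On the outer component of $U$, $W_X=X$. On the inner component, $W_X$ is the vacuum solution such that $W_X$ and $\curl W_X$ have the same tangential traces on $\partial B_{\rho_2}$ as $X^\flat$ and $\curl X^\flat$. By \eqref{green} and \eqref{dil},
\[
\omega(W_X,W_{X'})=\omega_{\rho_5}(X,X')-\omega_{m\rho_2}(X,X')=0 .
\]
Apply Theorem~\ref{thm3} to the fields $W_i=W_{X_i}$, where $(X_i)$ is a basis of $\cW$. With $\Gamma=B_{\rho_6}\setminus B_{\rho_5}$, define
\begin{equation}\label{lens}
\eps=\begin{cases}m^2(1+i\delta_1)&\text{in }B_{\rho_2},\\ (1+i\delta_3)\eps_*&\text{in }S_*,\\ 1+i\delta_2&\text{in }\Gamma,\\ 1&\text{otherwise,}\end{cases}
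\qquad \delta_1=e^{-\kappa N},\qquad\delta_2=\Big(\frac{\rho_4}{mr_0}\Big)^{2N}.
\end{equation}
The numbers $\eta$ and $\delta_3\in(0,1)$ will be chosen below. For the moment $B_{r_0}$ contains no object.

With $\chi=\eps-1$ and $P=\chi E$, the outgoing problem $L_\eps E=f$ is equivalent to $(\chi^{-1}-\cG)P=\cG f$ on the set $\{\chi\ne0\}$. There $\im\chi$ is uniformly positive, so the problem is well posed by the Lax--Milgram theorem.

Let $f$ be supported in $D=B_{r_0}\cup\Sigma$, and put $\cN=(\|f\|_{L^2}\|E\|_{L^2(D)})^{1/2}$. Since $E=\cG(f+P)$, we have $\im\int E\cdot\overline{(f+P)}\ge0$, and hence
\begin{equation}\label{energy}
\delta_1\|E\|^2_{L^2(B_{\rho_2})}+\delta_2\|E\|^2_{L^2(\Gamma)}+\delta_3\|E\|^2_{L^2(S_*)}\le\cN^2 .
\end{equation}
On $\tilde D=B_{mr_0}\cup\Sigma$ define
\[
(\tilde E,\tilde f)=(E^\sharp,m^{-2}f^\sharp)\ \text{ in }B_{mr_0},\qquad(\tilde E,\tilde f)=(E,f)\ \text{ in }\Sigma .
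\]
Let $\cG_\eps$ be the operator $\tilde f\mapsto\tilde E$ on $L^2(\tilde D)$.

\begin{lemma}\label{lem3}
For large $\nu$, one can choose $\eta$ and $\delta_3$ so that $\|\cG_\eps-\cG\|\le e^{-\kappa N/3}$ on $L^2(\tilde D)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the transmission relation.} Let $E_i$ be the solutions given by Theorem~\ref{thm3}. By \eqref{green} and \eqref{energy},
\[
|\omega(E,E_i)|=\delta_3\Big|\int_{S_*}\eps_*E\cdot E_i\Big|\le\nu^2\delta_3^{1/2}\|E_i\|_{L^2(\Omega)}\,\cN .
\]
Let $\phi\in C_c^\infty(U)$ equal $1$ near $\partial B_{\rho_2}\cup\partial B_{\rho_5}$. Apply \eqref{green} to $E$ and $\phi(E_i-W_i)$ in $B_{\rho_2}\setminus B_{\rho_1}$ and in $\Gamma$. Interior estimates for the vacuum solution $E_i-W_i$, together with \eqref{energy}, give
\[
|\omega(E,E_i-W_i)|\le C\eta\,(\delta_1^{-1/2}+\delta_2^{-1/2})\,\cN ,
\]
with $C$ independent of $\eps_*$. Choose first $\eta$ and then $\delta_3$ small. Since $\cW$ has finite dimension and $\|\cdot\|_{L^2(\Gamma)}$ is a norm on it, we obtain from \eqref{dil}
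\begin{equation}\label{trans}
|\omega_{\rho_5}(E,X)-\omega_{m\rho_2}(E^\sharp,X)|\le\delta_2^{1/2}\,\cN\,\|X\|_{L^2(\Gamma)}\qquad\text{for all }X\in\cW+i\cW .
\end{equation}

We now estimate $I(g)=\int_{\tilde D}(\cG\tilde f-\tilde E)\cdot g$ for $g\in L^2(\tilde D)$ with $\|g\|_{L^2}\le1$. Note that $\int\cG\tilde f\cdot g=\int\tilde f\cdot\cG g$.

\medskip
\emph{Step 2: $g$ contains only degrees at most $N$.} In $B_{r_2}\setminus B_{mr_0}$, the field $\cG g$ coincides with some $X\in\cW+i\cW$. By \eqref{V1} and \eqref{V2},
\[
\|X\|_{L^2(\Gamma)}\le CN^C(mr_0/\rho_5)^N .
\]
In $B_{m\rho_2}$ we have $LE^\sharp=\tilde f+i\delta_1E^\sharp$. Apply Green's formula there to $E^\sharp$ and $\cG g$. Apply it also outside $B_{\rho_5}$, to $E$ and to the field which equals $X$ in $B_{r_2}\setminus B_{\rho_5}$ and $\cG g$ outside $B_{r_2}$. There is no contribution from infinity, since both fields are outgoing. The sum of the two identities is
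\[
I(g)+i\delta_1\int_{B_{m\rho_2}}E^\sharp\cdot\cG g+i\delta_2\int_\Gamma E\cdot X=\omega_{m\rho_2}(E^\sharp,X)-\omega_{\rho_5}(E,X).
\]
By \eqref{energy} and \eqref{trans},
\[
|I(g)|\le C\big(\delta_1^{1/2}+\delta_2^{1/2}\|X\|_{L^2(\Gamma)}\big)\cN\le CN^Ce^{-\kappa N/2}\,\cN .
\]

\emph{Step 3: $g$ contains only degrees greater than $N$.} Let $G_1=\cG(g1_{B_{mr_0}})$ and $G_2=\cG(g1_\Sigma)$. Take smooth cutoffs such that $\phi_1=1$ in $B_{\rho_1}$, $\phi_1=0$ outside $B_{\rho_2}$, $\phi_2=0$ in $B_{\rho_5}$, and $\phi_2=1$ outside $B_{\rho_6}$. The field $T=\phi_1G_1^\flat+\phi_2G_2$ is outgoing, and
\[
L_\eps T=m^2(g1_{B_{mr_0}})^\flat+g1_\Sigma+T_1+T_2 ,
\]
where $T_1$ is supported in $\bar B_{\rho_2}$ and $T_2$ in $\bar\Gamma$. These two terms come from the absorption and from the derivatives of the cutoffs. By \eqref{V1} and \eqref{V2},
\[
\|T_1\|_{L^2}\le C\delta_1+CN^Ce^{-\kappa N},\qquad\|T_2\|_{L^2}\le CN^C(\rho_6/r_2)^N .
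\]
The identity $\int f\cdot T=\int E\cdot L_\eps T$ becomes
\[
I(g)=\int E\cdot(T_1+T_2)+\int_\Sigma\tilde f\cdot G_1+\int_{B_{mr_0}}\tilde f\cdot G_2 .
\]
The last two integrals are at most $CN^C(mr_0/r_2)^N\|f\|_{L^2}$. Moreover,
\[
\delta_2^{-1/2}(\rho_6/r_2)^N=(m\rho_2/r_2)^N\le e^{-\kappa N}.
\]
Hence \eqref{energy} yields $|I(g)|\le CN^Ce^{-\kappa N/2}(\cN+\|f\|_{L^2})$.

\medskip
Steps 2 and 3 give
\[
\|\tilde E-\cG\tilde f\|_{L^2(\tilde D)}\le CN^Ce^{-\kappa N/2}\big(\|\tilde f\|_{L^2}+\|\tilde E\|_{L^2(\tilde D)}\big).
\]
For large $N$ the last term can be absorbed, and the lemma follows.
\end{proof}

\subsection{Isotropic materials and arbitrary objects}\label{s25}

We use the $G$-closure theorem of Murat--Tartar and Lurie--Cherkaev \cite[Chapter 2]{Al}. Let $\lambda_-$ and $\lambda_+$ be the harmonic and arithmetic means of $1$ and $\nu^2$. A measurable symmetric matrix function is an $H$-limit of scalar functions with values in $\{1,\nu^2\}$ if its eigenvalues $\lambda_1,\lambda_2,\lambda_3$ lie in $[\lambda_-,\lambda_+]$ and satisfy almost everywhere
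\[
\sum_i\frac1{\lambda_i-1}\le\frac1{\lambda_--1}+\frac2{\lambda_+-1},\qquad
\sum_i\frac1{\nu^2-\lambda_i}\le\frac1{\nu^2-\lambda_-}+\frac2{\nu^2-\lambda_+}.
\]
These conditions hold when $4\le\lambda_i\le\nu^2/4$. Indeed, the left sides are then at most $1$ and $4/\nu^2$, and the right sides exceed these numbers. So $\eps_*$ is the $H$-limit in $S_*$ of a sequence $a_h$ with values in $\{1,\nu^2\}$. Let $\eps_h$ be given by \eqref{lens} with $a_h$ in place of $\eps_*$. We claim that
\begin{equation}\label{hom}
\|\cG_{\eps_h}-\cG_\eps\|\to0\qquad\text{as }h\to\infty .
\end{equation}

Let $f_h\rightharpoonup f$ in $L^2(D)$, and let $E_h$ be the outgoing solution for $\eps_h$ and $f_h$. The Lax--Milgram bound is uniform in $h$, so $E_h$ is bounded in $H_{\rm loc}(\curl)$. Along a subsequence, $E_h\rightharpoonup E$. In $S_*$ we have $\dive(a_hE_h)=0$. The div--curl lemma, applied with the oscillating test functions of $H$-convergence \cite[Chapter 1]{Al}, then gives $a_hE_h\rightharpoonup\eps_*E$ in $S_*$. Hence $E$ is the outgoing solution for $\eps$ and $f$.

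It follows that the difference between $E_h$ and the solution for $\eps$ and $f_h$ tends weakly to zero. Near $\bar D$ this difference solves a homogeneous Maxwell equation with locally constant scalar permittivity, so it tends to zero strongly in $L^2(D)$. This proves \eqref{hom}.

\medskip
Fix $h$ such that $\|\cG_{\eps_h}-\cG\|\le2e^{-\kappa N/3}$. Let $\eps_L^\nu$ be the restriction of $\eps_h$ to $B_{r_1}\setminus B_{r_0}$. It is scalar and satisfies \eqref{class}.

Now put the object in $B_{r_0}$, and treat $(\eps_O-m^2(1+i\delta_1))E$ as a source there. With $\hat\chi=\hat\eps-1$, problems \eqref{eqE} and \eqref{eqhat} are equivalent to
\[
\tilde E=\cG_{\eps_h}\big(f+(\hat\chi-i\delta_11_{B_{mr_0}})\tilde E\big),\qquad\hat E=\cG(f+\hat\chi\hat E)\qquad\text{in }L^2(\tilde D).
\]
By \eqref{WP}, the operator $I-\cG\hat\chi$ is invertible on $L^2(\tilde D)$. The operators in the two equations differ by at most $C(\eps_O)e^{-\kappa N/3}$. So, for large $\nu$, the first equation is uniquely solvable and
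\[
\|\tilde E-\hat E\|_{L^2(\tilde D)}\le C(\eps_O)\,e^{-\kappa N/3}\|f\|_{L^2}.
\]
Since $\tilde E=E$ in $\Sigma$ and $N\ge c\nu^{3/2}$, Theorem~\ref{thm1} follows. \qed

\section{Proof of Theorem~\ref{thm2}}\label{s3}

We keep $k=1$, and we may assume that \eqref{eqE} is solvable for every $f$. Let $\chi=\eps-1=\chi'+i\chi''$, the object included, and let $P=\chi E$. For $\nu^2\ge2m^2$ we have $0\le\chi',\chi''\le\nu^2$. The field $P$ vanishes outside $B_{r_1}$, and $E=\cG f+\cG P$.

Fix $\theta>0$ such that $(mr_0/r_2)^{1+\theta}>r_1/r_2$. For a large integer $n$, let $\cP$ be the orthogonal projection onto the span of the fields $u(|x|)V_j^l$ with $n\le j\le(1+\theta)n$. It commutes with $\cG$. Fields in its range are divergence free, so $\cG$ acts on them as $\Phi*$, which maps $L^2$ to $H^2$ on balls. Their Cartesian components contain only spherical harmonics of degree at least $n$. Applying the spherical Laplacian, we get
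\begin{equation}\label{n2}
\|\cG\cP\|\le Cn^{-2}\qquad\text{on }L^2(B_{r_3}).
\end{equation}
Let $\mathcal H$ be the span of the sources $\overline{h_j(|x|)}\,V_j^l\,1_\Sigma$ with $n\le j\le(1+\theta)n$. Then $\dim\mathcal H\ge\theta n^2$.

\medskip
\emph{Step 1: the field scattered by the image.} Put $\beta_j=\|h_jV_j^l\|_{L^2(\Sigma)}$ and $\gamma_j=\|j_jV_j^l\|_{L^2(B_{mr_0})}$, where $j_j$ is the spherical Bessel function of order $j$. Let $f=\beta_j^{-1}\overline{h_j}V_j^l1_\Sigma$. Then $\cG f=i\beta_jj_jV_j^l$ in $B_{r_2}$. Since $\hat\eps=2$ in $B_{mr_0}$, \eqref{n2} shows that $\hat E$ differs from $\cG f$ in $L^2(B_{mr_0})$ by a relative error $O(n^{-2})$. Therefore
\[
\hat E-\cG f=\cG(1_{B_{mr_0}}\hat E)=-\beta_j\gamma_j^2\,(1+O(n^{-2}))\,h_jV_j^l\qquad\text{in }\Sigma .
\]
By \eqref{bessel} and orthogonality,
\begin{equation}\label{image}
\|\hat E-\cG f\|_{L^2(\Sigma)}\ge cn^{-C}(mr_0/r_2)^{2(1+\theta)n}\|f\|_{L^2}\qquad\text{for all }f\in\mathcal H .
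\end{equation}

\emph{Step 2: a criterion.} Suppose that $n\ge\nu$, and that some nonzero $f\in\mathcal H$ and a corresponding solution satisfy
\begin{equation}\label{crit}
\|\cP P\|_{L^2}\le6\nu^2\|\cG f\|_{L^2(B_{r_1})}.
\end{equation}
By \eqref{V1} and \eqref{V2},
\[
\|\cP(E-\cG f)\|_{L^2(\Sigma)}=\|\cG\cP P\|_{L^2(\Sigma)}\le Cn^C(r_1/r_2)^{2n}\|f\|_{L^2}.
\]
For large $n$ this is at most half of the right side of \eqref{image}, by the choice of $\theta$. Hence $\cE\ge e^{-Cn}$. It remains to obtain \eqref{crit} with $n\le C\nu$ for radial lenses and with $n\le C\nu^{3/2}$ in general.

\medskip
\emph{Step 3: radial lenses.} Here $\cP$ commutes with $\chi$, so $\cP P=\chi(\cG f+\cG\cP P)$. Since $|\chi|\le\sqrt2\nu^2$, \eqref{n2} implies \eqref{crit} for every $f\in\mathcal H$ when $n$ is a large fixed multiple of $\nu$.

\medskip
\emph{Step 4: general lenses.} Let $\Phi_0=1/4\pi|x|$. On $L^2(B_{r_1})$ write $\cG=-\Pi+\cK$, where
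\[
\Pi=-\nabla\dive\,\Phi_0*,\qquad\cK=\Phi*{}+\nabla\dive\,(\Phi-\Phi_0)* .
\]
The operator $\Pi$ is nonnegative, being the compression of the orthogonal projection onto gradients. Since $\Delta(\Phi-\Phi_0)=-\Phi$, elliptic regularity shows that $\cK$ maps $L^2(B_{r_1})$ boundedly to $H^2(B_{r_1})$. Extend $\cK P$ to a periodic function in $H^2$ and truncate its Fourier series at frequency $C\nu$. This gives
\[
\cK=\cK_1+\cK_2,\qquad\|\cK_1\|\le\frac1{6\nu^2},\qquad\operatorname{rank}\cK_2\le C\nu^3 .
\]
Multiply the equation $E+\Pi P=\cG f+\cK P$ by $\bar P$, integrate over $B_{r_1}$, and take the real part minus the imaginary part. We find
\[
\int(\chi'+\chi'')E\cdot\bar E\le\sqrt2\,\|\cG f+\cK P\|_{L^2(B_{r_1})}\|P\|_{L^2}.
\]
Since $|P|^2\le2\nu^2(\chi'+\chi'')E\cdot\bar E$, it follows that
\begin{equation}\label{last}
\|P\|_{L^2}\le3\nu^2\|\cG f+\cK P\|_{L^2(B_{r_1})}.
\end{equation}
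Choose solutions depending linearly on $f\in\mathcal H$, and take for $n$ a large fixed multiple of $\nu^{3/2}$. Then $\dim\mathcal H>\operatorname{rank}\cK_2$, so $\cK_2P=0$ for some nonzero $f\in\mathcal H$. For this $f$, \eqref{last} gives $\|P\|_{L^2}\le6\nu^2\|\cG f\|_{L^2(B_{r_1})}$, which implies \eqref{crit}. \qed

\begin{thebibliography}{99}\small
\bibitem{Al} G. Allaire, \emph{Shape Optimization by the Homogenization Method}, Springer, 2002.
\bibitem{ALZ} H. Ammari, B. Li, and J. Zou, Super-resolution in recovering embedded electromagnetic sources in high contrast media, SIAM J. Imaging Sci. 13 (2020), 1467--1510.
\bibitem{AZ} H. Ammari and H. Zhang, Super-resolution in high contrast media, arXiv:1412.2214.
\bibitem{BCT} J. M. Ball, Y. Capdeboscq, and B. Tsering-Xiao, On uniqueness for time harmonic anisotropic Maxwell's equations with piecewise regular coefficients, Math. Models Methods Appl. Sci. 22 (2012), 1250036.
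\bibitem{BN} E. Bonnetier and H.-M. Nguyen, Superlensing using hyperbolic metamaterials: the scalar case, arXiv:1606.05516.
\bibitem{CW} H. Cang and Y. Wang, A generalized Abbe theorem for optical resolution, arXiv:2612.13888.
\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 2nd ed., Springer, 1998.
\bibitem{De} M. N. Demchenko, Nonunique continuation for the Maxwell system, J. Math. Sci. 185 (2012), 554--566.
\bibitem{Fi} N. Filonov, Second-order elliptic equation of divergence form having a compactly supported solution, J. Math. Sci. 106 (2001), 3078--3086.
\bibitem{Hs} C. W. Hsu, B. Zhen, A. D. Stone, J. D. Joannopoulos, and M. Solja\v{c}i\'c, Bound states in the continuum, Nat. Rev. Mater. 1 (2016), 16048.
\bibitem{LS} A. Lamacz and B. Schweizer, A negative index meta-material for Maxwell's equations, arXiv:1509.00708.
\bibitem{La} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, Comm. Pure Appl. Math. 9 (1956), 747--766.
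\bibitem{MK} S. M. Mansfield and G. S. Kino, Solid immersion microscope, Appl. Phys. Lett. 57 (1990), 2615--2616.
\bibitem{KM} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, Arch. Rational Mech. Anal. 54 (1974), 105--117.
\bibitem{Mi} O. D. Miller et al., Fundamental limits to optical response in absorptive systems, Opt. Express 24 (2016), 3329--3364.
\bibitem{Ng1} H.-M. Nguyen, Superlensing using complementary media, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 471--484.
\bibitem{Ng2} H.-M. Nguyen, Superlensing using complementary media and reflecting complementary media for electromagnetic waves, arXiv:1511.08050.
\bibitem{NW} T. Nguyen and J.-N. Wang, Quantitative uniqueness estimate for the Maxwell system with Lipschitz anisotropic media, Proc. Amer. Math. Soc. 140 (2012), 595--605.
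\bibitem{NMM} N. A. Nicorovici, R. C. McPhedran, and G. W. Milton, Optical and dielectric properties of partially resonant composites, Phys. Rev. B 49 (1994), 8479--8482.
\bibitem{Pe} J. B. Pendry, Negative refraction makes a perfect lens, Phys. Rev. Lett. 85 (2000), 3966--3969.
\bibitem{Pl} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, Bull. Acad. Polon. Sci. 11 (1963), 95--100.
\bibitem{RP} S. A. Ramakrishna and J. B. Pendry, Spherical perfect lens: solutions of Maxwell's equations for spherical geometry, Phys. Rev. B 69 (2004), 115115.
\bibitem{Ve} V. G. Veselago, The electrodynamics of substances with simultaneously negative values of $\eps$ and $\mu$, Sov. Phys. Usp. 10 (1968), 509--514.
\bibitem{We} Ch. Weber, A local compactness theorem for Maxwell's equations, Math. Methods Appl. Sci. 2 (1980), 12--25.
\end{thebibliography}

\end{document}
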